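\documentclass{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\title{The exact power limit of a $K$-level quantum dot near Carnot efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{In a Comment on [EPL, 118 (2017) 40003], Apertet argued that level broadening prevents a quantum dot from reaching Carnot efficiency at finite power. We turn this objection into an exact law for heat engines built from $K$ noninteracting levels, with arbitrary tunneling rates, bias and magnetic field. For one channel, the largest power near Carnot efficiency is a fraction $\theta(K)<1$ of Whitney's quantum bound, and we obtain $\theta(K)$ in closed form for every $K$. For instance $\theta(1)=0$, $\theta(2)=2\pi/9$ and $\theta(3)=\pi/(2\sqrt3)$. In general $\theta(K)/\pi$ is the constant coefficient of a Ramanujan series for $1/\pi$. For any number of channels, we then determine the largest power per level to within $1.5\%$. The sum rule behind these results and the proof that it is saturated are given in the appendices.}

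\begin{document}
\maketitle

\section{Introduction}

In a Comment \cite{Apertet} on a Letter by Polettini and Esposito \cite{Polettini}, Apertet objected that infinite tunneling rates cannot bring a quantum dot (QD) to Carnot efficiency at finite power, since they broaden its level. His argument is qualitative and concerns a single level that converts work into work. It also leaves the role of infinite forces undecided.

The Markovian trade-off relation of Ref.~\cite{Shiraishi} does not settle the matter, because its constant grows with the rates. The best rate-independent limit for coherent heat engines is that of Whitney \cite{Whitney2014,Whitney2015}, recently extended to finite phonon currents \cite{Ding}. It is reached only by a boxcar transmission, which no finite QD has. Single broadened levels \cite{Nakpathomkun,Chrirou} and particular chains \cite{Whitney2015,Ehrlich} have been studied in detail. To our knowledge, however, the best performance of a given number of levels has not been determined.

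In this Letter, we first give this optimum near Carnot efficiency for one channel and any number of levels. We then treat an arbitrary number of channels and describe the optimal devices.

\section{Main results}

We consider $K$ noninteracting levels with an arbitrary Hermitian Hamiltonian $H$. They are coupled to a hot and a cold wide-band lead by arbitrary matrices $W_h$ and $W_c$. The matrix $W_h$ has $N$ columns, one per channel, and we may take $N\le K$. Level broadening is included exactly in the transmission matrix $\T=t^\dagger t$, where
\begin{equation}
t(E)=W_c^\dagger(E-H_{\rm eff})^{-1}W_h,\qquad
H_{\rm eff}=H-\tfrac{i}{2}(W_hW_h^\dagger+W_cW_c^\dagger),
\end{equation}
and $0\le\T\le1$. We set $k_B=1$, $\mu_h=0$ and $\mu_c=V$. With $\phi$ the hot minus the cold Fermi function, the power and the absorbed heat current are
\begin{equation}
P=\frac{V}{h}\int\phi\,\Tr\T\,dE,\qquad J=\frac1h\int E\,\phi\,\Tr\T\,dE .
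\end{equation}
Let $P_{K,N}$ be the supremum of $P$ over $H$, $W_h$, $W_c$ and $V$ under the condition $P\ge\eta J$. We fix the temperatures and let $\eps=\eta_C/\eta-1$ tend to zero, where $\eta_C=1-T_c/T_h$. Whitney's bound then reads $P_{K,N}\le[1+o(1)]NP_W$, with
\begin{equation}
P_W=\frac{9\,\chi(u_0)}{32}\,\frac{T_h}{T_c}\,\frac{(T_h-T_c)^2}{h}\,\eps^2,
\qquad \chi(u)=\frac{u^3}{\cosh^2(u/2)} .
\end{equation}
Here $u_0\simeq3.24$ is the point where $\chi$ is largest.

To state the finite-$K$ limit, define for $0<z<1$
\begin{equation}\label{eq:FL}
F(z)=\sum_{n\ge0}F_nz^n,\qquad F_n=\frac{(4n)!}{256^n\,n!^4},\qquad
z\frac{dL}{dz}=-\frac{1}{F\sqrt{1-z}},
\end{equation}
with $L-\ln(256/z)\to0$ as $z\to0$. The function $L$ decreases from $\infty$ to $\pi\sqrt2$. For real $\nu>1$, let $z_\nu$ solve $L(z_\nu)=\pi\sqrt{2\nu}$, and define $\theta(\nu)$ by the linear equation
\begin{equation}\label{eq:theta}
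\sum_{n\ge0}F_n\left[\theta(\nu)+\pi n\sqrt{2\nu(1-z_\nu)}\right]z_\nu^{\,n}=1 .
\end{equation}
We set $\theta(1)=0$. Then, for every $K\ge1$,
\begin{equation}\label{eq:main1}
\lim_{\eps\to0}\frac{P_{K,1}}{P_W}=\theta(K).
\end{equation}
Equation~(\ref{eq:main1}) is the first main result.

After division by $\pi$, Eq.~(\ref{eq:theta}) becomes one of the series for $1/\pi$ introduced by Ramanujan \cite{Ramanujan} and established by Borwein and Borwein \cite{Borwein}. Hence $\theta(K)/\pi$ is algebraic. Table~\ref{tab} lists some values, and its last line comes from the familiar series with coefficients $1103+26390n$. For large $K$, Eq.~(\ref{eq:theta}) gives $1-\theta(K)\sim24\pi\sqrt{2K}\,e^{-\pi\sqrt{2K}}$.

\begin{table}
\caption{Largest fraction of Whitney's bound available to $K$ levels. The lines $K=3,5,9,11,29$ correspond to Eqs.~(40)--(44) of Ref.~\cite{Ramanujan}.}
\label{tab}
\begin{center}
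\begin{tabular}{rcll}
$K$ & $\sqrt{z_K}$ & $\theta(K)$ & \\ \hline
2 & $4\sqrt2/9$ & $2\pi/9$ & $0.698$\\
3 & $1/3$ & $\pi/(2\sqrt3)$ & $0.907$\\
5 & $1/9$ & $2\sqrt2\,\pi/9$ & $0.987$\\
9 & $1/49$ & $9\sqrt3\,\pi/49$ & $0.9994$\\
11 & $1/99$ & $19\sqrt{11}\,\pi/198$ & $0.99985$\\
29 & $1/9801$ & $2206\sqrt2\,\pi/9801$ & $1-2.4\times10^{-8}$
\end{tabular}
\end{center}
\end{table}

The derivation starts by reducing the engine to a filter. By particle--hole symmetry we may take $V>0$. Put $E_0=V/\eta_C$, $u=E_0/T_h$ and $y=E-E_0$. Then $\phi=f(u+y/T_h)-f(u+y/T_c)$ with $f(a)=1/(1+e^a)$. We write
\begin{equation}
\phi=\phi_1\,y\,\rho,\qquad \phi_1=\frac{1/T_c-1/T_h}{4\cosh^2(u/2)} .
\end{equation}
The function $-f'$ decreases on the positive axis, and its logarithm has slope at most one in absolute value. Therefore $\rho\le1$ for $y>0$, and $e^{-|y|/T_c}\le\rho\le e^{|y|/T_c}$ for all $y$.

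The condition $P\ge\eta J$ reads $\int(\eps E_0-y)\,\phi\Tr\T\,dy\ge0$. We add $2/(\eps E_0)$ times this integral to the one defining $P$. We then substitute $y=\Omega(1+x)/2$ with $\Omega=3\eps E_0/2$, which preserves the class of transmissions. This gives
\begin{equation}\label{eq:lagr}
P\le P_W\,\frac{\chi(u)}{\chi(u_0)}\,\frac34\int\rho\,w\Tr\T\,dx,\qquad w=1-x^2 .
\end{equation}
The integrand is nonpositive for $|x|>1$, so we may cut the integral at any $|x|=\Lambda>1$. For $u>\eps^{-1/2}$ the right-hand side is at most $NP_W\chi(u)/\chi(u_0)=o(1)NP_W$. For smaller $u$, $\rho\to1$ uniformly on $|x|\le\Lambda$. Thus
\begin{equation}\label{eq:reduce}
P_{K,N}\le P_W\Big[\sup_\T\Phi_\Lambda+N\,o(1)\Big],\qquad
\Phi_\Lambda=\frac34\int_{-\Lambda}^{\Lambda}w\Tr\T\,dx ,
\end{equation}
where $o(1)$ does not depend on $K$ or $N$.

The appendices solve the filter problem in terms of two functions $B(z)$ and $C(z)$, defined in Eq.~(\ref{eq:BC}). They prove three statements.
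\begin{enumerate}
\item[(A)] For every QD and every $z\in(0,1)$ there is an integer $n$, with $0\le n\le N$, such that
\begin{equation}\label{eq:A}
\Phi_\Lambda\le n\,C(z)+(K-n)B(z)+O(N\ln\Lambda/\Lambda).
\end{equation}
The constant in the error term is absolute.
\item[(B)] For $N=1$, $\sup_\T\Phi_\Lambda$ tends to $\max_\T\Phi_\infty$ as $\Lambda\to\infty$. This maximum is $0$ for $K=1$. For $K\ge2$ it equals $\min_z[C(z)+(K-1)B(z)]$ and is attained by a QD with $\T=O(x^{-4})$.
\item[(C)] For $\nu>1$, the minimum of $C+(\nu-1)B$ is $\theta(\nu)$ and is reached at $z_\nu$. Moreover $B(z)=(3\pi^2/32)\int_0^zF$, and $C-B$ decreases from $1$ to a negative value.
\end{enumerate}

Statements (B) and (C) give the upper bound in Eq.~(\ref{eq:main1}). For the converse, let $K\ge2$ and let $M_j=\int x^j\T\,dx$ be the moments of the optimal $\T$. Optimality under translations and dilations gives $M_1=0$ and $M_0=3M_2$, so $\theta(K)=M_0/2$. Take $u=u_0$ and place this transmission on a slightly narrower window, $y=\lambda\Omega(1+x)/2$ with $\lambda<1$. Since $\rho$ is bounded, dominated convergence gives
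\begin{equation}
\int\phi\T\,dy\sim\tfrac14\phi_1(\lambda\Omega)^2M_0,\qquad
\int y\phi\T\,dy\sim\tfrac16\phi_1(\lambda\Omega)^3M_0 .
\end{equation}
The ratio of the second integral to the first is asymptotically $\lambda\eps E_0$, so the efficiency condition holds for small $\eps$. The power is $P\sim\lambda^2\theta(K)P_W$, and letting $\lambda\to1$ proves Eq.~(\ref{eq:main1}).

We now allow any number of channels. Statement (C) gives $0.3731<B(z_2)<0.3733$ and $0.1033<B(z_3)<0.1034$; four terms of the series and a geometric bound on the tail suffice. Hence $C-B=\theta(3)-3B>0$ at $z_3$, and $C-B>0$ at all smaller $z$. If $K\ge3N$, we may therefore take $z=z_{K/N}$ in Eq.~(\ref{eq:A}) and replace $n$ by $N$. For arbitrary $K$ and $N$ we take instead the zero $z_*$ of $C-B$, where $n$ drops out. By (C), $B(z_*)$ equals $\beta=\max_\nu\theta(\nu)/\nu$.

Letting $\Lambda\to\infty$ slowly in Eq.~(\ref{eq:reduce}), we obtain
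\begin{align}
P_{K,N}&\le N\,[\theta(K/N)+o(1)]\,P_W &&\text{if } K\ge3N,\label{eq:main2a}\\
P_{K,N}&\le K\,[\beta+o(1)]\,P_W &&\text{for all } K,N,\label{eq:main2b}
\end{align}
with $o(1)$ independent of $K$ and $N$. The first bound is attained by $N$ optimal dots in parallel whenever $N$ divides $K$.

To estimate $\beta$, we use $\theta(\nu)\le\theta(j)+(\nu-j)B(z_j)$, with $j=2$ for $\nu\le2.4$ and $j=3$ for $\nu\ge2.4$. This gives $\beta<0.354$. For even $K$, parallel double dots reach $\pi/9>0.349$ in place of $\beta$. Whitney's bound with $N\le K$ would only give the constant $1$. It follows that power can diverge on the way to Carnot efficiency if and only if the number of levels grows so fast that $K\eps^2\to\infty$. These bounds are the second main result.

Finally, the optimal engines use neither large forces nor fast processes. Their bias is $V=\eta_Cu_0T_h$, and Eq.~(\ref{eq:lagr}) shows that the power is exponentially small at large bias. Their tunneling rates are of order $\eps$ and thus tend to zero. They need no magnetic field (Appendix B).

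For $K=2$ and $K=3$ the optimum is a uniform chain with all levels at the center of the window $x\in[-1,1]$. In units of $\Omega/2$, the rate into each lead and the hopping are $(2/3,\sqrt2/3)$ for $K=2$ and $(2/\sqrt3,1/\sqrt3)$ for $K=3$. The transmissions are
\begin{equation}\label{eq:examples}
\T=\frac{8}{8+(9x^2-1)^2},\qquad \T=\frac{4}{4+3x^2(3x^2-1)^2}.
\end{equation}
Direct integration gives $\Phi_\infty=2\pi/9$ and $\Phi_\infty=\pi/(2\sqrt3)$, in agreement with Table~\ref{tab}. This description of the optimal devices is the third main result.

\section{Additional remark}

The QD of Refs.~\cite{Apertet,Polettini} has one level, for which Eq.~(\ref{eq:main1}) only says that $P_{1,1}=o(\eps^2)$. The exact order is $\eps^3$. To see this, write $\T=\alpha\gamma^2/[(x-d)^2+\gamma^2]$ with $\alpha\le1$, and let $c_i$ denote positive constants that depend only on the temperatures.

We claim that the integral in Eq.~(\ref{eq:lagr}) is $O(\eps u)$. This is trivial unless $\eps u$ is small. In that case $\rho$ is close to $1$ on $|x|\le3$ and is bounded below on $|x|\le c_1/(\eps u)$. If $\gamma$ or $|d|$ is large, $\ln\T$ is nearly constant on $|x|\le3$ and the integral is negative. Otherwise the integral is at most $\alpha[\pi\gamma-c_2\gamma^2/(\eps u)]\le c_3\eps u$. As $u\chi(u)$ is bounded, $P_{1,1}=O(\eps^3)$.

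Conversely, take $u=u_0$, $\alpha=1$, $d=0$ and $\gamma=\delta\eps$. Then $\int\rho\,dx=O(1/\eps)$ and $\int\rho|x|\T\,dx=O(\gamma^2|\ln\eps|)$. Consequently
\[
\frac{\int y\phi\T\,dy}{\int\phi\T\,dy}=\frac{\Omega}{2}\,[1+O(\delta)+o(1)],
\]
which is below $\eps E_0=2\Omega/3$ for small fixed $\delta$. The power is of order $\eps^2\gamma\propto\eps^3$.

\section{Conclusion}

Level broadening does prevent a finite QD from reaching Carnot efficiency at finite power, whatever the rates and forces, and its cost for one channel is exactly the factor $\theta(K)$. The results hold to leading order in $\eps$, for noninteracting electrons between two wide-band leads. Interacting systems can exceed even Whitney's bound \cite{Luo}. We have not determined whether parallel double dots are exactly optimal per level, nor whether Eq.~(\ref{eq:main2a}) is attained when $N$ does not divide $K$.

\section{Appendix A: A sum rule for $K$ levels}

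Logarithmic sum rules go back to Bode and Fano \cite{Fano} and underlie Newman's root-exponential bound in rational approximation \cite{Newman}. The one below lives on the rectangle of Zolotarev's problem \cite{Akhiezer}. We make it sharp by averaging it with the semicircle law.

Let $\T_1\ge\dots\ge\T_N$ be the eigenvalues of $\T(x)$, which we call branches. They are continuous and vanish at infinity. Put $\tau=2\T-1$ and $\tau_j=2\T_j-1$.

A real eigenvalue of $H_{\rm eff}$ belongs to a decoupled level, which can be dropped since Eq.~(\ref{eq:A}) increases with $K$. So $Q=|\det(x-H_{\rm eff})|^2$ is a positive polynomial of degree $2K$. Every minor of $t$ is a polynomial divided by $\det(x-H_{\rm eff})$. By the Cauchy--Binet formula, $Q\det(a+b\T)$ is then a polynomial in $a$, $b$ and $x$, of degree at most $2K$ in $x$.

Fix $0<s<1$. We call $w>s$ the passband and $w<-s$ the stopband, the latter including $x=\infty$. The two intervals $|w|<s$ are the gaps, and the four points $|w|=s$ are the corners. We exclude the finitely many $s$ for which $\det\tau$ vanishes at a corner.

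Let $\Delta=\sqrt{w^2-s^2}$ be analytic in the upper half-plane, with $\Delta\sim w$ at infinity. On both bands $0<\Delta/w\le1$. On the right and left gaps, $\Delta=-i|\Delta|$ and $\Delta=+i|\Delta|$ respectively. For a number $\tau\in[-1,1]$ define
\begin{equation}\label{eq:g}
g_s(x,\tau)={\rm p.v.}\!\int_0^\tau\frac{2w\,d\tau'}{w^2(1-\tau'^2)-s^2}=
\begin{cases}
\dfrac1\Delta\ln\left|\dfrac{\Delta+w\tau}{\Delta-w\tau}\right| &\text{on the bands},\\[2ex]
-\dfrac{2}{|\Delta|}\arctan\dfrac{w\tau}{|\Delta|} &\text{on the gaps}.
\end{cases}
\end{equation}
Call branch $j$ \emph{open} if $\tau_j>-\Delta/w$ somewhere in the passband, and let $N_s$ be the number of open branches. The sum rule is
\begin{equation}\label{eq:sumrule}
\sum_j\int[g_s(x,\tau_j)-g_s(x,-1)]\,dx\le2\pi\ell(s)\,(K-N_s),
\end{equation}
where
\begin{equation}\label{eq:ell}
\ell(s)=\int_{\text{one gap}}\frac{dx}{|\Delta|}=\int_0^\pi\frac{d\alpha}{2\sqrt{1-s\cos\alpha}} .
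\end{equation}

To prove it, consider
\begin{equation}
\Psi=\frac{Q\det(\Delta+w\tau)}{Q\det(\Delta-w\tau)},\qquad
\Xi=Q^2\det(\Delta^2-w^2\tau^2).
\end{equation}
The function $\Xi$ is the product of the numerator and the denominator of $\Psi$. It is even in $\Delta$, so it is a real polynomial in $x$ of degree at most $4K+4N$. It has no zero in the gaps or at the corners. The denominator of $\Psi$ grows as $x^{2K+2N}$, so $\Psi$ has a zero of order $4K+4N-\deg\Xi$ at infinity. We count this as a zero of $\Xi$, which then has exactly $4K+4N$ zeros.

The map $\zeta=\xi+iv=\int_0^xdx/\Delta-i\ell/2$ sends the upper half-plane onto a rectangle with $|v|<\ell/2$. The passband becomes the bottom side and the stopband the top side. On these sides $\Psi$ is real. On the vertical sides $|\Psi|=1$ and $\arg\Psi=\pm2\sum_j\arctan(w\tau_j/|\Delta|)$, with the upper sign on the right. Equation~(\ref{eq:g}) therefore gives
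\begin{equation}
\sum_j\int g_s(x,\tau_j)\,dx=\oint(\ln|\Psi|\,d\xi-\arg\Psi\,dv).
\end{equation}
On the other hand, take the real part of the residue theorem for $\zeta\,d\ln\Psi$ and integrate by parts on the horizontal sides. This gives
\begin{equation}
\oint\ln|\Psi|\,d\xi+\int_{\rm vertical}v\,d\arg\Psi=2\pi\sum(\pm v).
\end{equation}
The sum runs over the zeros of the numerator $(+)$ and of the denominator $(-)$ of $\Psi$. Points on the boundary have half weight, and $x=\infty$ counts as a zero of the numerator. At a corner, each arctangent equals $(\pi/2)\sgn(w\tau_j)$. Subtracting the two identities, we get
\begin{equation}\label{eq:exact}
\sum_j\int g_s(x,\tau_j)\,dx=2\pi\sum(\pm v)-\frac{\pi\ell}{2}\sum_{\rm corners}\sum_j\sgn(w\tau_j).
\end{equation}

In the first sum, a conjugate pair of zeros of $\Xi$ contributes at most $\pi\ell$. The zeros at infinity contribute $\pi\ell/2$ each. A finite real zero is a point where $|\tau_j|=\Delta/w$ for some $j$, and it contributes $(\pi\ell/2)\sgn(w\tau_j)$. When several branches have such a zero at the same point, the multiplicity is at least their number.

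Call a real zero or a corner \emph{wrong} for branch $j$ if $w\tau_j<0$ there. Let $n_z$ and $n_c$ be the total numbers of wrong zeros, with multiplicity, and of wrong corners. Then
\begin{equation}\label{eq:count}
\sum_j\int g_s(x,\tau_j)\,dx\le2\pi\ell K+\pi\ell\,(n_c-n_z),
\end{equation}
with equality if all the zeros of $\Xi$ are real or infinite.

At a wrong corner of the stopband, $\tau_j-\Delta/w$ is positive, whereas it tends to $-2$ at infinity. Hence there is a wrong zero on that half-line. At a wrong corner of the passband, $\tau_j+\Delta/w$ is negative. If the branch is open, there is a wrong zero between that corner and a point where this quantity is positive. Different corners give different zeros, so $n_c-n_z\le2(N-N_s)$.

For $\T=0$ with $K=0$ and $N=1$, all four zeros are at infinity and $n_c=2$. Thus $\int g_s(x,-1)\,dx=2\pi\ell$. Subtracting $N$ times this value from Eq.~(\ref{eq:count}) proves Eq.~(\ref{eq:sumrule}).

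We now average over $s$. Let $k=\sqrt z$ and let $a_+=\max(a,0)$. The Hilbert transform of the semicircle is
\begin{equation}
\frac2\pi\,{\rm p.v.}\!\int_0^k\frac{\sqrt{k^2-s^2}}{Y^2-s^2}\,ds=1-\sqrt{(1-k^2/Y^2)_+}\,.
\end{equation}
Insert $Y^2=w^2(1-\tau'^2)$, multiply by $w$, and integrate over $\tau'$ from $-1$ to $\tau_j$. The two integrals may be exchanged, as one sees by adding a small imaginary part to the denominator and taking real parts. We obtain the pointwise identity
\begin{equation}\label{eq:point}
2w\T_j=\frac1\pi\int_0^k\sqrt{k^2-s^2}\,[g_s(x,\tau_j)-g_s(x,-1)]\,ds
+w\int_{-1}^{\tau_j}\sqrt{\Big(1-\frac{k^2}{w^2(1-\tau'^2)}\Big)_+}\,d\tau' .
\end{equation}

With $Y^2=w^2(1-\tau^2)$, we have $|g_s|\le|\Delta|^{-1}\ln(4w^2/|Y^2-s^2|)$ on the bands and $|g_s|\le\min(\pi/|\Delta|,2|w|/|\Delta|^2)$ on the gaps. Hence $\int_0^1|g_s|\,ds=O(\ln(2+|x|)/(1+x^2))$, uniformly in $\tau$. This justifies exchanging the integrals over $s$ and $x$. It also shows that the region $|x|>\Lambda$ contributes $O(\ln\Lambda/\Lambda)$ to the integral of the first term of Eq.~(\ref{eq:point}).

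Define
\begin{equation}\label{eq:BC}
B(z)=\frac34\int_0^k\sqrt{k^2-s^2}\,\ell(s)\,ds,\qquad
C(z)=\frac34\int_{-1}^1dx\int_0^1d\tau'\sqrt{\Big(w^2-\frac{z}{1-\tau'^2}\Big)_+},
\end{equation}
and let $n$ be the number of branches that are open for every $s<k$. By Eq.~(\ref{eq:sumrule}), the first term of Eq.~(\ref{eq:point}) contributes at most $(K-n)B+O(N\ln\Lambda/\Lambda)$ to $\Phi_\Lambda$.

The second term is positive only where $w>k$, and it contributes at most $C$ per branch. Suppose that a branch fails to be open for some $s<k$. Wherever $w>k$, it then has $\tau_j<0$ and $w^2(1-\tau_j^2)\le s^2<k^2$, so its second term vanishes there. Only $n$ branches can therefore give a positive contribution, and statement (A) follows.

\section{Appendix B: The optimal dot}

For $N=1$, the transmission has the form $\T=a/(a+b)$, where $a$ and $b$ are nonnegative polynomials of degree at most $2K$. We maximize over all such functions and show afterwards that the maximizer is a QD.

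Normalizing the coefficients of $(a,b)$ shows that this class is compact under convergence almost everywhere. Each $\Phi_\Lambda$ is continuous, and $\Phi_\Lambda$ decreases with $\Lambda$. Hence $\sup\Phi_\Lambda$ tends to $\max\Phi_\infty$, and this maximum is attained. A finite $\Phi_\infty$ requires $\T=O(x^{-4})$, so the maximum is $0$ for $K=1$. For $K\ge2$ it is positive by Eq.~(\ref{eq:examples}). We assume $K\ge2$ from now on.

We first locate the zeros, by an argument that is standard in Zolotarev's problem. The variable $X=(1+x)/(1-x)$ is positive exactly where $w>0$. Write $b/a$ as a constant times $X^{2j}\prod|X-\alpha_i|^2/\prod|X-\beta_i|^2$. Replacing $\alpha_i$ by $|\alpha_i|$, or $\beta_i$ by $-|\beta_i|$, raises $\T$ where $w>0$ and lowers it where $w<0$. Multiplying $b/a$ by $x^2$ has the same effect, and is allowed if its degree is below $2K$. So the maximizer is
\begin{equation}
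\T=\frac{p^2}{p^2+r^2},
\end{equation}
with $p$ and $r$ real and coprime, $\deg r=K$ and $\deg p\le K-2$. All the zeros of $r$ lie in $[-1,1]$, and $p$ has none in $(-1,1)$.

This function is realized by a QD, as in Darlington's synthesis \cite{Darlington}. Write $(r-ip)/(r+ip)=S_+/S_-$, where $S_\pm$ are Blaschke products of the upper half-plane, equal to $1$ at infinity and of total degree $K$. Then $\T=|S_+-S_-|^2/4$. Each product has the form $(1-i\kappa)/(1+i\kappa)$, with $\kappa=\sum_j\gamma_j/(x-e_j)$, real $e_j$ and $\gamma_j>0$. Take one level at each $e_j$, with coupling $\sqrt{\gamma_j}$ to the hot lead and $\pm\sqrt{\gamma_j}$ to the cold lead, according to the product it comes from. The even and odd channels then scatter with $S_+$ and $S_-$, so $t=(S_+-S_-)/2$. All the parameters of this QD are real.

Next we vary $p$ and $r$ within the above degrees. Since they are coprime, $r\,\delta p-p\,\delta r$ ranges over all polynomials of degree at most $2K-2$. Stationarity of $\Phi_\infty$ thus gives
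\begin{equation}\label{eq:orth}
\int x^j\,\frac{wpr}{(p^2+r^2)^2}\,dx=0,\qquad 0\le j\le2K-2 .
\end{equation}
Factor $p^2+r^2=q\bar q$, with the zeros of $q$ in the lower half-plane. Partial fractions give $wpr/(q\bar q)^2=c/q^2+\bar c/\bar q^2$, where $c$ is a polynomial of degree below $2K$.

In the upper half-plane, the Cauchy transform of this function is $2\pi i\,c/q^2$. By Eq.~(\ref{eq:orth}), it is $o(|x|^{1-2K})$ along the imaginary axis. Hence $c$ is a nonzero constant, and
\begin{equation}\label{eq:equi}
\frac{2wpr}{p^2+r^2}=k\sin\psi,\qquad Y\equiv|w|\sqrt{1-\tau^2}=k\,|\sin\psi| ,
\end{equation}
with $k=4|c|$ and $\psi=\arg(\bar q/q)+{\rm const}$. The phase $\psi$ has positive derivative and increases by $2\pi K$ along the real line.

The zeros of $\sin\psi$ are simple. In $[-1,1]$ they are the two edges $x=\pm1$ and the $K$ zeros of $r$. Call a point with $|\sin\psi|=1$ a peak. There are then $K+1$ peaks in $(-1,1)$, and $K-1\ge1$ peaks on the complementary arc through infinity. Every peak has $|w|\ge k$, so $k<1$.

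Where $|w|>k$, Eq.~(\ref{eq:equi}) forbids $\tau=0$. The interval $w>k$ contains a zero of $r$, where $\tau=1$, and $\tau=-1$ at infinity. Therefore
\begin{equation}\label{eq:signs}
w\tau>0\ \text{ wherever }|w|>k,\qquad Y\le k\ \text{ everywhere}.
\end{equation}
In particular $\tau(0)>0$, so the branch is open for every $s$. Statement (A) then holds with $n=1$ for every $z$, and gives $\Phi_\infty\le\min_z[C+(K-1)B]$.

It remains to show equality at $z=k^2$, with $k$ taken from Eq.~(\ref{eq:equi}). By Eq.~(\ref{eq:signs}), the second term of Eq.~(\ref{eq:point}) contributes exactly $C$. For $s<k$ we have $\Xi=Q^2(k^2\sin^2\psi-s^2)$. For all but finitely many $s$, this polynomial has $4K$ simple real zeros, and the other four zeros are at infinity. So Eq.~(\ref{eq:count}) is an equality.

A zero that lies between two peaks of the same band has $|w|>k$, and is not wrong. Four zeros remain, one on each stretch that joins an edge to the nearest peak. Each such stretch contains a corner, between the edge and the zero. From that corner to that zero $Y<s\le|w|$, so $\tau$ keeps its sign. The zero is thus wrong exactly when the corner is, and $n_z=n_c$. Equation~(\ref{eq:sumrule}) is therefore an equality, and $\Phi_\infty=C(k^2)+(K-1)B(k^2)$. This proves statement (B).

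\section{Appendix C: Evaluation of the constants}

Expanding Eq.~(\ref{eq:ell}) gives $\ell(s)=(\pi/2)\,{}_2F_1(\frac14,\frac34;1;s^2)$. We also have $F={}_3F_2(\frac14,\frac12,\frac34;1,1;z)$. Differentiating Eq.~(\ref{eq:BC}) and putting $\tau'=\cos\alpha$, we find
\begin{equation}
B'=\frac{3\pi^2}{32}F,\qquad C'=-\frac38I,\qquad
I(z)=\int_{-1}^1dx\int_0^{\pi/2}\frac{d\alpha}{\sqrt{w^2\sin^2\alpha-z}},
\end{equation}
where the last integral is restricted to a positive radicand.

With $D=z\,d/dz$, the function $F$ solves
\begin{equation}\label{eq:ode}
D^3U=z\,(D+\tfrac14)(D+\tfrac12)(D+\tfrac34)\,U .
\end{equation}
By Clausen's identity $F={}_2F_1(\frac18,\frac38;1;z)^2$, this equation is the symmetric square of a Gauss equation whose Wronskian is $1/(z\sqrt{1-z})$. With $L$ as in Eq.~(\ref{eq:FL}), a basis of solutions is therefore $F$, $LF$, $L^2F$.

The Mellin transform of $I$ is a product of three beta integrals. With the duplication formula it becomes
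\begin{equation}
\int_0^1z^{\sigma-1}I\,dz=\frac{256^\sigma\,\Gamma(\sigma)^4}{16\,\Gamma(4\sigma)} .
\end{equation}
Under $\sigma\to\sigma+1$, this is multiplied by $\sigma^3/[(\sigma+\frac14)(\sigma+\frac12)(\sigma+\frac34)]$. Hence $I$ solves Eq.~(\ref{eq:ode}) on $(0,1)$. Near $\sigma=0$ the transform equals $256^\sigma[1-\pi^2\sigma^2+O(\sigma^3)]/(4\sigma^3)$. Mellin inversion then gives $I=[\ln^2(256/z)-2\pi^2]/8+o(1)$ as $z\to0$, which identifies the solution:
\begin{equation}
I=\frac{\pi^2}{4}(\hat\nu-1)F,\qquad \hat\nu(z)=\frac{L^2}{2\pi^2}.
\end{equation}

Since $I>0$ on $(0,1)$ and $I\to0$ as $z\to1$, the function $\hat\nu$ decreases from $\infty$ to $1$. Now
\begin{equation}
\frac{d}{dz}\,[C+(\nu-1)B]=\frac{3\pi^2}{32}\,(\nu-\hat\nu)\,F ,
\end{equation}
so for $\nu>1$ the minimum is at $z_\nu$. Taking $\nu=0$ shows that $C-B$ decreases, from $C(0)=1$ to $-B(1)<0$.

To compute the minimum, put $\mathcal A=(1-z)D^2-\frac z2D-\frac{3z}{16}$. For any solution $U$ of Eq.~(\ref{eq:ode}), direct differentiation gives $(\mathcal AU)'=-\frac3{32}U$. Comparing values at $z=0$, we get $B=-\pi^2\mathcal AF$ and $C=\pi^2\mathcal A[(\hat\nu-1)F]$. At $z=z_\nu$, the terms in which $\hat\nu$ is not differentiated cancel. Using $DL=-1/(F\sqrt{1-z})$, we are left with
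\begin{equation}
C+(\nu-1)B=\pi^2\Big[(1-z)(FD^2\hat\nu+2\,D\hat\nu\,DF)-\frac z2FD\hat\nu\Big]
=\frac{1-L\sqrt{1-z}\,DF}{F}.
\end{equation}
This is the definition (\ref{eq:theta}) of $\theta(\nu)$, which proves statement (C).

The algebraic values come from classical results (Ref.~\cite{Borwein}, Chapter 5). Let $\mathbf K(m)$ be the complete elliptic integral with parameter $m$. For $z=16m(1-m)^2/(1+m)^4$ and $0<m<(\sqrt2-1)^2$, one has $F=(1+m)[2\mathbf K(m)/\pi]^2$. Comparing logarithmic solutions gives $L=\pi\mathbf K(1-m)/\mathbf K(m)$. Thus $z_K$ corresponds to the singular modulus of index $2K$. At this point, Ref.~\cite{Borwein} shows that
\[
\sum_{n\ge0}F_n\left[a_K+n\sqrt{2K(1-z_K)}\right]z_K^n=\frac1\pi
\]
with $a_K$ algebraic. Comparison with Eq.~(\ref{eq:theta}) gives $\theta(K)=\pi a_K$, and hence the entries of Table~\ref{tab}.

\end{document}
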